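\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[bookmarks=false,hidelinks]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\NN}{\mathbb N}

\title{A direct construction of a 4AP-free permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Ho's theorem that the positive integers can be
permuted to avoid monotone four-term arithmetic progressions.
\end{abstract}

\maketitle

A permutation of the positive integers $\NN$ is \emph{$m$AP-free} if none of its
subsequences is an increasing or decreasing arithmetic progression of length
$m$. In 1977, Davis, Entringer, Graham, and Simmons~\cite{DEGS} proved that such
permutations exist for $m=5$ but not for $m=3$, leaving the case $m=4$ open.
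LeSaulnier and Vijay~\cite{LV} found a permutation avoiding the four-term
progressions of odd difference, and Adenwalla~\cite[Theorem~4]{Adenwalla}
extended this to all differences not divisible by a fixed power of two.
Ho~\cite{Ho} recently settled the problem. That proof, the only earlier one we
know, maintains a finite prefix whose completion by a binary order is 4AP-free,
and shows by induction that a recursive procedure can always extend such a
prefix.

We reprove Ho's theorem by writing down a permutation and checking it directly.
No completions, extension lemma, or induction are needed.

\begin{theorem}[Ho]
There is a sequence in which every positive integer occurs exactly once and in
which no progression
$$
 a,\ a+r,\ a+2r,\ a+3r \qquad (r\ne0)
$$
occurs as a subsequence.
\end{theorem}

Write $n_0,n_1,n_2,\ldots$ for the bits of a positive integer
$n=\sum_i n_i2^i$. For $k\ge0$, reverse the lowest $k$ bits of $n$ and put a $1$
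in front, obtaining the number
$$
 \ell_k(n)=(1\,n_0\,n_1\dots n_{k-1})_2,
 \qquad 2^k\le\ell_k(n)\le2^{k+1}-1.
$$
Let $W_k$ be the finite word that lists the positive integers $n$ satisfying
$$
 n<2^{\ell_k(n)}
$$
in the lexicographic order of the sequences
$(1-n_0,\ldots,1-n_{k-1},n_k,n_{k+1},\ldots)$. That is, if the lowest bit at
which two entries of $W_k$ differ is bit $j$, then
\begin{equation}\label{eq:order}
 \textsl{the entry whose bit $j$ is $1$ comes earlier if $j<k$, and later if
 $j\ge k$.}
\end{equation}
For example, $W_0$ has the single entry $1$, while $W_1=1,5,3,7,2$ consists of
the odd numbers below $8$ followed by the even numbers below $4$.

The ingredients of $W_k$ come from earlier work. Comparing integers at their
lowest differing bit is the classical way to avoid three-term
progressions~\cite{DEGS,ABJ}. Letting each residue class modulo $2^k$ run ahead
of the next by a constant factor is the device of LeSaulnier and Vijay for
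$k=1$, and of Adenwalla for any fixed $k$. The switch from ``$1$ first'' to
``$0$ first'' in~\eqref{eq:order} is modelled on the recursive step and the base
case of Ho's procedure~\cite[Lemma~2]{Ho}. Low and high bits are also treated
separately by Thompson~\cite{Thompson}, who avoids progressions starting in a
given finite set. Our simplification is to make the switch at one depth
throughout each word, so that the words can be specified in advance, and to rule
out a single three-term pattern, which we now describe.

Call an arithmetic progression $x,y,z$ of positive integers a \emph{$101$-triple
at bit $j$} if its terms agree in all bits below $j$ and
$(x_j,y_j,z_j)=(1,0,1)$. It may be increasing or decreasing.

\begin{lemma}
Let $x,y,z$ be a $101$-triple at bit $j$, and suppose that $y$ occurs in $W_k$.
If $j<k$, then $z$ occurs in $W_k$ before $y$.
\end{lemma}

\begin{proof}
Read from the left, the binary numerals $\ell_k(z)$ and $\ell_k(y)$ first differ
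at the digits $z_j=1$ and $y_j=0$. Hence $\ell_k(z)\ge\ell_k(y)+1$, and
$$
 z=2y-x<2y<2^{\ell_k(y)+1}\le2^{\ell_k(z)}.
$$
So $z$ occurs in $W_k$, and it comes before $y$ by~\eqref{eq:order}.
\end{proof}

To handle the bits $j\ge k$, we let $k$ grow quickly from one word to the next.

\begin{proof}[Proof of the theorem]
Form the concatenation
$$
 W_0\,W_1\,W_3\,W_{15}\,W_{65535}\cdots,
$$
in which each index $k$ is followed by $k'=2^{k+1}-1$, and keep only the first
occurrence of each number. The word $W_k$ is finite and contains every positive
integer below $2^{2^k}$, so the result is a permutation $\pi$ of $\NN$. Since
the entries of each $W_k$ are less than $2^{k'}$, the concatenation has the
following property:
\begin{equation}\label{eq:small}
 \textsl{all entries of the words before $W_k$ are less than $2^k$.}
\end{equation}

Consider any progression $a,a+r,a+2r,a+3r$ in $\NN$ with $r\ne0$, and let $2^j$
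be the largest power of two dividing $r$. Adding $r$ preserves the bits below
$j$ and flips bit $j$. Thus either the first three or the last three terms form
a $101$-triple $x,y,z$ at bit $j$. Let $W_k$ be the first word of the
concatenation that contains $y$.

If $j<k$, then $z$ precedes $y$ in $\pi$ by the lemma.

If $j\ge k$, then $x_j=1$ gives $x\ge2^k$, so $x$ occurs in no earlier word
by~\eqref{eq:small}. Nor does $x$ occur before $y$ in $W_k$,
by~\eqref{eq:order}. Hence $y$ precedes $x$ in $\pi$.

In neither case do $x,y,z$ appear in this order, so the progression is not a
subsequence of~$\pi$.
\end{proof}

\medskip
\noindent
The permutation $\pi$ begins
$$
 1,5,3,7,2,16391,8199,24583,4103,20487,\ldots.
$$
Its definition also shows that each $n$ occurs among the first $2^{n^2}$ terms.
Indeed, let $n\ge2$ first occur in $W_{k'}$, and let $W_k$ be the preceding
word. Since $n$ is missing from $W_k$, we have $n\ge2^{2^k}$, that is,
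$n^2\ge2^{k'+1}$. The terms of $\pi$ up to and including $n$ are therefore
distinct positive integers less than $2^{2^{k'+1}}\le2^{n^2}$.

\section*{Declaration of AI usage}
The construction and the text of this note were produced by Claude, an AI model,
starting from Ho's paper. The proof has not been machine-checked.

\begin{thebibliography}{9}

\bibitem{Adenwalla}
S.~Adenwalla, \emph{Avoiding monotone arithmetic progressions in permutations of
integers}, Discrete Math. \textbf{347} (2024), no.~11, 114183. Theorem numbering
as in arXiv:2211.04451.

\bibitem{ABJ}
H.~Ardal, T.~Brown, and V.~Jungi\'c, \emph{Chaotic orderings of the rationals and
reals}, Amer. Math. Monthly \textbf{118} (2011), no.~10, 921--925.

\bibitem{DEGS}
J.~A. Davis, R.~C. Entringer, R.~L. Graham, and G.~J. Simmons, \emph{On
permutations containing no long arithmetic progressions}, Acta Arith.
\textbf{34} (1977), no.~1, 81--90.

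\bibitem{Ho}
B.~S. Ho, \emph{A 4AP-free permutation of the positive integers},
arXiv:2609.12780 (2026).

\bibitem{LV}
T.~D. LeSaulnier and S.~Vijay, \emph{On permutations avoiding arithmetic
progressions}, Discrete Math. \textbf{311} (2011), 205--207.

\bibitem{Thompson}
W.~Thompson, \emph{Avoiding four-term progressions from finitely many starts},
arXiv:2609.13350 (2026).

\end{thebibliography}

\end{document}
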